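\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\OSp}{\operatorname{OSp}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the super McShane identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The McShane identity of Huang, Penner and Zeitlin for once-punctured super tori is proved by dominated convergence. Once the generators of the Grassmann algebra are rescaled, the only estimate required is a short induction over the Farey tessellation. The same estimate sharpens their comparison between the body and the soul of a super $\lambda$-length.
\end{abstract}

\maketitle

\section*{Introduction}

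Greg McShane's identity \cite{McS} says that the lengths $\ell_\gamma$ of the simple closed geodesics on a once-punctured torus $F$ satisfy
\[
\frac12=\sum_\gamma\frac1{e^{\ell_\gamma}+1}
\]
for every complete hyperbolic metric of finite area. Brian Bowditch \cite{B1} found a combinatorial proof based on Markoff triples, and Maryam Mirzakhani \cite{Mir} made a version for bordered surfaces the basis of her recursion for Weil--Petersson volumes.\medskip

In super Teichm\"uller theory the holonomy takes values in the supergroup $\OSp(1|2)$, and lengths become even elements of a Grassmann algebra, each the sum of a real \emph{body} and a nilpotent \emph{soul}. Working in the coordinates of \cite{PZ,IPZ}, Yi Huang, Robert Penner and Anton Zeitlin \cite{HPZ} proved that every once-punctured super torus satisfies
\begin{equation}\label{eq:main}
\frac12=\sum_\gamma\left(\frac1{e^{\ell_\gamma}+1}
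+\frac{W_\gamma}4\,\frac{\sinh\frac{\ell_\gamma}2}{\cosh^2\frac{\ell_\gamma}2}\right),
\end{equation}
where $W_\gamma$ is the product of the two odd coordinates, with a sign that depends on $\gamma$ and the spin structure. Douglas Stanford and Edward Witten \cite{SW} derived a counterpart for bordered surfaces at a physical level of rigor; see \cite{Nor} for a recent account. We know of no complete proof of \eqref{eq:main} other than that of \cite{HPZ}.\medskip

The difficulty is convergence, since the positivity that controls bodies says nothing about souls. In \cite{HPZ} the souls are bounded one Grassmann degree at a time, by a nested induction that starts from the asymptotics of an explicitly solved recurrence. The resulting body--soul comparison is combined with the McShane--Rivin count of simple geodesics and with a term-by-term estimate of the error in Bowditch's finite sums.\medskip

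We give a proof of \eqref{eq:main}, in the same generality and with absolute convergence, that needs none of these steps. Giving the Grassmann generators a small weight does not change the topology, but it makes any finite collection of souls as small as we please. There is an inequality which holds for the bodies on the four sides of a suitable Farey quadrilateral, hence also in the weighted norm, and which reproduces itself under outward flips (Proposition~\ref{prop:key}). It dominates the terms of the finite sums by a geometric series, so there is no error term to estimate. The algebra shortens as well. The limit of each term is read from the Minkowski pairing, and the same limit gives the relation between $\lambda$-lengths and geodesic lengths, with no need to compute holonomy matrices or their eigenvectors.\medskip

Let us say what is borrowed. The finite sums and the notion of Fibonacci growth, on which our estimate is modeled, are Bowditch's \cite{B1,B2}. The grouping of the terms that we use also goes back to him, and is made explicit by Labourie and Tan \cite{LT}. The super version of the finite sums and the formulas of \S\ref{sec:perimeter} are due to \cite{HPZ}, and are proved again here. Changing a norm so that it approximates the spectral radius is an old device; see \cite{RS}. Related Markoff-type equations with numerical coefficients are studied by Maloni, Palesi and Tan \cite{MPT}, who prove Fibonacci bounds, and by Gyoda \cite{Gyo}, who obtains a summation identity from hyperbolic orbifolds. Beyond elementary hyperbolic geometry, our proof takes for granted only the coordinates of \cite{PZ,IPZ} and their flip rule, through which $W_\gamma$ is defined.\medskip

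\S\ref{sec:tori} recalls these coordinates and introduces the weighted norms. \S\ref{sec:geodesics} expresses the length of a super geodesic through a limit of ratios of $\lambda$-lengths, and \S\ref{sec:perimeter} derives the relations among $\lambda$-lengths. \S\ref{sec:growth} contains the estimate and, as a by-product, a sharper body--soul comparison. The identity is proved in \S\ref{sec:proof}.

\section{Decorated super tori}\label{sec:tori}

\subsection{Grassmann algebras and their norms}

Let $\Lambda$ be the real Grassmann algebra on generators $\beta_1,\dots,\beta_N$. Write its elements as $x=\sum_Ix_I\beta_I$, with $I\subset\{1,\dots,N\}$, and let $\epsilon(x)=x_\varnothing$ be the body. Even elements are central. An even element is \emph{positive} if its body is. Its inverse, logarithm and positive square root are then given by terminating Taylor series, and depend on it continuously.

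For $t>0$ put
\[
\|x\|_t=\sum_I|x_I|\,t^{|I|}.
\]
These norms are all equivalent, so convergence and absolute convergence do not depend on $t$. The norm used in \cite{HPZ} is $\|\cdot\|_1$. Clearly $\|1\|_t=1$, $\|xy\|_t\le\|x\|_t\|y\|_t$ and
\begin{equation}\label{eq:small}
\lim_{t\to0}\|x\|_t=|\epsilon(x)|.
\end{equation}
In particular, $x^k\to0$ whenever $|\epsilon(x)|<1$.

\subsection{Arcs and the Farey tessellation}

Let $F$ be an oriented once-punctured torus. An \emph{arc} is an isotopy class of essential simple arcs from the puncture to itself. Each arc $a$ is disjoint from exactly one class $\gamma_a$ of essential non-peripheral simple closed curves, and $a\mapsto\gamma_a$ is a bijection. Arcs correspond to primitive vectors of $\mathbb Z^2$ up to sign, that is, to vertices of the Farey tessellation, and ideal triangulations correspond to Farey triangles. A Farey edge $ab$ lies in two triangles $abc$ and $abd$, whose third vertices are the sum and the difference of the vectors of $a$ and $b$. Passing from $abc$ to $abd$ is the \emph{flip} of $c$. See \cite{Pen} for these classical facts.

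\subsection{Coordinates and flips}

Super Minkowski space consists of the vectors $u=(x_1,x_2,y\,|\,\phi,\psi)$ with three even and two odd entries in $\Lambda$. The supergroup $\OSp(1|2)$ acts on it preserving the pairing
\[
\langle u,u'\rangle=\tfrac12(x_1x_2'+x_1'x_2)-yy'+\phi\psi'+\phi'\psi,
\]
and its diagonal elements $g_z=\operatorname{diag}(z,z^{-1},1)$ act by
\begin{equation}\label{eq:action}
g_z\cdot u=(z^2x_1,\,z^{-2}x_2,\,y\,|\,z\phi,\,z^{-1}\psi).
\end{equation}

A \emph{once-punctured super torus} is a representation $\pi_1(F)\to\OSp(1|2)$ whose body uniformizes $F$ with finite area, and which admits a \emph{decoration}: an equivariant lift of the parabolic fixed points of the body to the orbit of $(1,0,0\,|\,0,0)$. We fix such a representation and a decoration. If the ends of a lift of the arc $a$ are decorated by $u$ and $u'$, the \emph{$\lambda$-length} of $a$ is the positive element $\sqrt{\langle u,u'\rangle}$, which we also denote by $a$.

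The coordinates associated with an ideal triangulation are its three $\lambda$-lengths, an odd \emph{$\mu$-invariant} for each of its two triangles, and an orientation of each of its arcs. The orientations record the spin structure, on which we put no restriction. The flip rule of \cite[Theorems A and B]{PZ}, specialized to the torus in \cite[Appendix B]{IPZ}, reads as follows.\footnote{We use the sign conventions of \cite[\S2]{HPZ}, where a slip in the orientations of \cite[Appendix B]{IPZ} is corrected. On any surface the flip reverses the side $BC$; on the torus this is the same arc as $AD$.}

\begin{theorem}[\cite{PZ,IPZ}]\label{thm:flip}
Let $\{a,b,c\}$ be an ideal triangulation, labeled and with $\mu$-invariants $\theta,\sigma$ as on the left of Figure~\ref{fig:flip}. The flip of $c$ keeps the orientation of $a$, reverses that of $b$, and produces the configuration on the right, where
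\[
cd=a^2+b^2+ab\,\sigma\theta,\qquad
\theta'=\frac{b\theta+a\sigma}{\sqrt{a^2+b^2}},\qquad
\sigma'=\frac{b\sigma-a\theta}{\sqrt{a^2+b^2}}.
\]
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9]
\foreach \s in {0,6.4}{
\begin{scope}[xshift=\s cm]
\draw (-1.6,0)--(0,1.6)--(1.6,0)--(0,-1.6)--cycle;
\node[left] at (-1.6,0) {$A$};
\node[above] at (0,1.6) {$B$};
\node[right] at (1.6,0) {$C$};
\node[below] at (0,-1.6) {$D$};
\node at (-1,1) {$a$}; \node at (1,-1) {$a$};
\node at (1,1) {$b$}; \node at (-1,-1) {$b$};
\end{scope}}
\draw[->] (-1.6,0)--(0.1,0); \draw (0,0)--(1.6,0);
\node at (-0.6,0.2) {$c$};
\node at (0,0.75) {$\theta$}; \node at (0,-0.75) {$\sigma$};
\draw[->] (2.7,0)--(3.7,0);
\draw[->] (6.4,-1.6)--(6.4,0.1); \draw (6.4,0)--(6.4,1.6);
\node at (6.2,0.75) {$d$};
\node at (5.65,0) {$\theta'$}; \node at (7.15,0) {$\sigma'$};
\end{tikzpicture}
\caption{The flip of $c$, drawn in $F$ cut along $a$ and $b$.}
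\label{fig:flip}
\end{figure}

For an arc $e$ of a triangulation, $W_e$ is defined as the $\mu$-invariant on the right of $e$ times the one on its left. In Figure~\ref{fig:flip} we have $W_c=\sigma\theta$ and $W_d=\sigma'\theta'$.

\section{Lengths of super geodesics}\label{sec:geodesics}

\subsection{Normal form}

Super length is defined through the following standard normal form (see, e.g., \cite{Gro}), whose proof we include.

\begin{lemma}\label{lem:normal}
If $g\in\OSp(1|2)$ has hyperbolic body, then $g$ is conjugate to some $g_z$ with $|\epsilon(z)|>1$.
\end{lemma}

\begin{proof}
Let $\mathfrak m=\ker\epsilon$. After a conjugation in $\SL_2(\mathbb R)$ we have $g=g_ze^X$, where $|\epsilon(z)|>1$ and $X$ is an even element of $\mathfrak{osp}(1|2)\otimes\mathfrak m^k$ with $k=1$. For $Y$ of the same kind,
\[
e^{-Y}ge^Y\equiv g_z\exp(X+Y-g_z^{-1}Yg_z)\pmod{\mathfrak m^{k+1}}.
\]
On the four root spaces, $Y\mapsto Y-g_z^{-1}Yg_z$ is multiplication by the invertible elements $1-z^{\pm1}$ and $1-z^{\pm2}$. We may therefore choose $Y$ to make the exponent diagonal, and absorb its exponential into $g_z$. This raises $k$ by one. The process ends because $\mathfrak m^{N+1}=0$.
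\end{proof}

Apply the lemma to the holonomy $g$ of $\gamma=\gamma_a$, and write
\[
z=\pm r_a,\qquad r_a=e^{\ell_\gamma/2},\qquad \epsilon(r_a)>1.
\]
By \eqref{eq:action}, $g_z$ translates the unit speed geodesic $s\mapsto(e^s,e^{-s},0\,|\,0,0)$ through the distance $\ell_\gamma$. This is the \emph{super length} of $\gamma$. It is determined by the supertrace $z+z^{-1}-1$ of $g$, and its body is the hyperbolic length of $\gamma$.

\subsection{Spiraling arcs}

Cutting $F$ along $a$ leaves an annulus with core $\gamma$ and one ideal vertex on each boundary component. Its universal cover is a strip with ideal vertices $\gamma^kp$ on one side and $\gamma^kp'$ on the other, $k\in\mathbb Z$. The Farey neighbors of $a$ are, in order, the arcs $b_k$ joining $p$ to $\gamma^kp'$.

\begin{lemma}\label{lem:ratio}
As $k\to+\infty$, both $b_k/b_{k+1}$ and $b_{-k}/b_{-k-1}$ tend to $1/r_a$, and $1/b_k$ tends to $0$.
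\end{lemma}

\begin{proof}
Conjugate the holonomy of $\gamma$ to $g_z$, and let $u,u'$ decorate $p,p'$. By \eqref{eq:action},
\[
b_k^2=\langle u,g_z^k\cdot u'\rangle
=\tfrac12x_1'x_2\,z^{2k}+\phi'\psi\,z^k-yy'+\phi\psi'\,z^{-k}+\tfrac12x_1x_2'\,z^{-2k}.
\]
The bodies of $u$ and $u'$ lie on the positive light cone $x_1x_2=y^2$. Neither points to an end of the axis of $\gamma$, since a parabolic and a hyperbolic element of a Fuchsian group share no fixed point. Hence $x_1,x_2,x_1',x_2'$ are positive. It follows that $b_k^2r_a^{-2|k|}$, and so its square root $b_kr_a^{-|k|}$, has a positive limit as $k\to+\infty$ and as $k\to-\infty$. This gives all three assertions.
\end{proof}

\section{Relations among super $\lambda$-lengths}\label{sec:perimeter}

\subsection{The $W$-invariant}

\begin{lemma}\label{lem:W}
The element $W_e$ depends only on the arc $e$. There is an even element $W$ with $W^2=0$ such that $W_e=\pm W$ for all $e$. For any two adjacent Farey triangles $abc$ and $abd$,
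\begin{equation}\label{eq:split}
\frac c{ab}=\frac b{ad}+\frac a{bd}+\frac{W_d}d.
\end{equation}
\end{lemma}

\begin{proof}
In Theorem~\ref{thm:flip} we have $\sigma'\theta'=(b^2\sigma\theta-a^2\theta\sigma)/(a^2+b^2)=\sigma\theta$. So $W_d=W_c$, and the product of the two $\mu$-invariants is the same up to sign in all triangulations. Call it $W$.

Along $a$, the flip replaces $\theta,\sigma$ by $\theta',\sigma'$ and keeps the orientation. Along $b$, it replaces them by $\sigma',\theta'$ and reverses the orientation. So $W_a$ and $W_b$ are unchanged. The first assertion follows, because the triangulations containing a given arc are joined by flips that keep it. Finally, divide $cd=a^2+b^2+abW_d$, which is symmetric in $c$ and $d$, by $abd$.
\end{proof}

For $\gamma=\gamma_a$ we put $W_\gamma=W_a$.

\subsection{The semi-perimeter}

For a Farey edge $ab$ with adjacent triangles $abc$ and $abd$, consider the positive element
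\begin{equation}\label{eq:edge}
h=\frac c{ab}+\frac d{ab}+\frac{W_a}a+\frac{W_b}b.
\end{equation}
By \eqref{eq:split},
\begin{equation}\label{eq:vertex}
h=\frac a{bd}+\frac b{ad}+\frac d{ab}+\frac{W_a}a+\frac{W_b}b+\frac{W_d}d.
\end{equation}
This is symmetric in $a,b,d$. Hence $h$ is the same on the three sides of each Farey triangle, and so on all Farey edges. It is the \emph{super semi-perimeter} of \cite{HPZ}.

Multiplying every $\lambda$-length by $h$ preserves \eqref{eq:split} and Lemma~\ref{lem:ratio}, and replaces $h$ by $1$. \emph{From now on we assume that $h=1$.} Apply \eqref{eq:edge} to the edge $ab_k$ and multiply by $a$, to get
\[
a=\frac{b_{k-1}}{b_k}+\frac{b_{k+1}}{b_k}+W_a\pm\frac{aW}{b_k}.
\]
Letting $k\to\infty$ and using Lemma~\ref{lem:ratio}, we obtain
\begin{equation}\label{eq:trace}
a=r_a+r_a^{-1}+W_a.
\end{equation}
In particular $\epsilon(a)=2\cosh(\epsilon(\ell_{\gamma_a})/2)>2$.

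\section{The growth of super $\lambda$-lengths}\label{sec:growth}

\subsection{An exhaustion by Farey polygons}

A hyperbolic surface of finite area has only finitely many closed geodesics below any given length. By \eqref{eq:trace}, some Farey edge therefore minimizes the sum of the bodies of its two endpoints. Let $P_0$ be the quadrilateral formed by the two Farey triangles along this edge. Obtain $P_{n+1}$ from $P_n$ by attaching a Farey triangle to every side. The vertex sets $V_n$ of the polygons $P_n$ are finite and increase to the set of all arcs.

Given a side $ab$ of $P_n$, we always write $abc$ for the adjacent triangle inside $P_n$ and $abd$ for the one outside, and call $c$ and $d$ its \emph{inner} and \emph{outer} vertices. The side $ab$ gives rise to the sides $ad$ and $bd$ of $P_{n+1}$, with inner vertices $b$ and $a$ respectively.

If $ab$ is a side of $P_0$, the minimizing edge is another side of $abc$, say $ac$. Then $\epsilon(c)\le\epsilon(b)$, and \eqref{eq:edge} gives
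\begin{equation}\label{eq:start}
0<\epsilon\Bigl(1-\frac d{ab}\Bigr)=\epsilon\Bigl(\frac c{ab}\Bigr)\le\frac1{\epsilon(a)}<\frac12.
\end{equation}

\subsection{The estimate}

\begin{proposition}\label{prop:key}
There are $q\in(0,1)$ and $t>0$ such that, in the norm $\|\cdot\|=\|\cdot\|_t$, every side $ab$ of every $P_n$ satisfies
\begin{equation}\label{eq:hyp}
\Bigl\|\frac2a\Bigr\|\le q,\qquad\Bigl\|\frac2b\Bigr\|\le q,\qquad
\Bigl\|1-\frac d{ab}\Bigr\|\le\frac12,
\end{equation}
and consequently
\begin{equation}\label{eq:cons}
\Bigl\|\frac{ab}d\Bigr\|\le2,\qquad
\Bigl\|\frac2d\Bigr\|\le\Bigl\|\frac2a\Bigr\|\,\Bigl\|\frac2b\Bigr\|.
\end{equation}
\end{proposition}

\begin{proof}
For any one side, \eqref{eq:hyp} implies \eqref{eq:cons}, because
\[
\frac{ab}d=\sum_{k\ge0}\Bigl(1-\frac d{ab}\Bigr)^k
\qquad\text{and}\qquad
\frac2d=\frac12\cdot\frac{ab}d\cdot\frac2a\cdot\frac2b.
\]
Choose $q<1$ larger than the four numbers $2/\epsilon(a)$, $a\in V_0$. By \eqref{eq:small} and \eqref{eq:start}, we can choose $t$ so small that \eqref{eq:hyp} holds on the four sides of $P_0$ and that $\|W\|\le(1-q^2)/2$.

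Suppose that \eqref{eq:hyp} holds for a side $ab$ of $P_n$, and let $e$ be the outer vertex of the side $ad$ of $P_{n+1}$. By \eqref{eq:cons} we have $\|2/d\|\le q^2\le q$. By \eqref{eq:edge} for the edge $ad$,
\[
\Bigl\|1-\frac e{ad}\Bigr\|
=\Bigl\|\frac1{a^2}\cdot\frac{ab}d+\frac{W_a}a+\frac{W_d}d\Bigr\|
\le\frac{q^2}2+q\,\|W\|\le\frac12.
\]
So \eqref{eq:hyp} holds for $ad$, and by symmetry for $bd$.
\end{proof}

We keep this norm for the rest of the paper.

\begin{corollary}\label{cor:sum}
The sum $\sum_a\|2/a\|$ over all arcs is finite.
\end{corollary}

\begin{proof}
Fix a side of $P_0$. Represent its ends by vectors $v,w\in\mathbb Z^2$, with signs chosen so that its outer vertex is $v+w$. The arcs $x$ on or beyond this side are the vectors $iv+jw$ with $i,j\ge0$ coprime, each new vertex being the sum of the ends of the side to which it is attached. By induction from \eqref{eq:cons},
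\begin{equation}\label{eq:fib}
\|2/x\|\le q^{\,i+j}.
\end{equation}
The four sides together contribute at most $4/(1-q)^2$.
\end{proof}

\subsection{Bodies and souls}

This subsection is not needed for the identity. It shows that the spectral results of \cite{HPZ} also follow from Proposition~\ref{prop:key}.

\begin{corollary}\label{cor:soul}
There is a constant $C$ such that $\|x\|_1\le C\,\epsilon(x)\,(\log\epsilon(x))^{\lfloor N/2\rfloor}$ for every arc $x$.
\end{corollary}

\begin{proof}
By \eqref{eq:hyp} and the logarithmic series, $\|\log d-\log a-\log b\|\le\log2<1$. So $f(x)=1+\|\log x\|$ satisfies $f(d)\le f(a)+f(b)$, and $f(x)=O(i+j)$ in the notation above. Since $2/\epsilon(x)\le\|2/x\|$, \eqref{eq:fib} gives $i+j=O(\log\epsilon(x))$. Thus the soul $s$ of $\log x$ has norm $O(\log\epsilon(x))$. Now $x=\epsilon(x)\sum_{k\le N/2}s^k/k!$, and the norms $\|\cdot\|$ and $\|\cdot\|_1$ are equivalent.
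\end{proof}

This improves the bound $O(\epsilon(x)^{1+\delta})$, for each $\delta>0$, of the body--soul comparison in \cite{HPZ}. It also gives $\log\|x\|_1\sim\log\epsilon(x)$. Hence the number of arcs with $\log\|x\|_1<L$ has the same asymptotics as the corresponding number for the underlying hyperbolic torus, which is asymptotic to a constant times $L^2$ by \cite{MR}. Undoing the normalization $h=1$ affects neither conclusion.

\section{Proof of the identity}\label{sec:proof}

\begin{theorem}[Huang--Penner--Zeitlin]\label{thm:main}
For every once-punctured super torus, with any spin structure,
\[
\frac12=\sum_\gamma\left(\frac1{e^{\ell_\gamma}+1}
+\frac{W_\gamma}4\,\frac{\sinh\frac{\ell_\gamma}2}{\cosh^2\frac{\ell_\gamma}2}\right),
\]
where $\gamma$ runs over the unoriented simple closed geodesics. The series converges absolutely.
\end{theorem}

\begin{proof}
For every polygon $P$ made of finitely many Farey triangles,
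\begin{equation}\label{eq:finite}
1=\sum_{\text{sides }ab\text{ of }P}\frac c{ab}
+\sum_{\text{vertices }a\text{ of }P}\frac{W_a}a,
\end{equation}
where $c$ is the inner vertex of $ab$. Indeed, for a single triangle this is \eqref{eq:vertex}, and by \eqref{eq:split} attaching a triangle does not change the right-hand side.

Take $P=P_{n+1}$. Each of its sides has exactly one end in $V_n$. For $a\in V_n$, let $S_n(a)$ be the sum of the terms of the two sides that end at $a$, and put $S_n(a)=0$ for all other arcs. Then \eqref{eq:finite} reads
\begin{equation}\label{eq:grouped}
1=\sum_aS_n(a)+\sum_{a\in V_{n+1}}\frac{W_a}a.
\end{equation}
Each of the two terms of $S_n(a)$ has the form
\[
\frac b{ad}=\frac1{a^2}\cdot\frac{ab}d,
\]
where $ab$ is a side of $P_n$ with outer vertex $d$. Proposition~\ref{prop:key} therefore gives, for all $n$,
\[
\|S_n(a)\|\le\|2/a\|^2\le\|2/a\|,
\qquad\text{while}\qquad
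\|W_a/a\|\le\|W\|\,\|2/a\|.
\]
When $n$ increases by one, the two neighbors of $a$ on the boundary of $P_n$ each move one step outward along the sequence $(b_k)$ of Farey neighbors of $a$. So there are integers $i,j$, depending only on $a$, such that for all large $n$
\[
S_n(a)=\frac1a\left(\frac{b_{i+n}}{b_{i+n+1}}+\frac{b_{j-n}}{b_{j-n-1}}\right).
\]
This tends to $2/(ar_a)$ by Lemma~\ref{lem:ratio}. By Corollary~\ref{cor:sum}, dominated convergence applies to \eqref{eq:grouped} and yields the absolutely convergent series
\[
\frac12=\sum_a\frac1a\left(\frac1{r_a}+\frac{W_a}2\right).
\]

It remains to rewrite the summand. Put $\gamma=\gamma_a$, $r=r_a=e^{\ell_\gamma/2}$ and $T=r+r^{-1}$. By \eqref{eq:trace} and $W_a^2=0$ we have $1/a=1/T-W_a/T^2$, so
\[
\frac1a\left(\frac1r+\frac{W_a}2\right)
=\frac1{rT}+W_a\,\frac{r-r^{-1}}{2T^2}
=\frac1{e^{\ell_\gamma}+1}
+\frac{W_\gamma}4\,\frac{\sinh\frac{\ell_\gamma}2}{\cosh^2\frac{\ell_\gamma}2}.\qedhere
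\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} B. H. Bowditch, \emph{A proof of McShane's identity via Markoff triples}, Bull. London Math. Soc. \textbf{28} (1996), 73--78.

\bibitem{B2} B. H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998), 697--736.

\bibitem{Gro} C. Grosche, \emph{Selberg supertrace formula for super Riemann surfaces III: bordered super Riemann surfaces}, Comm. Math. Phys. \textbf{162} (1994); arXiv:hep-th/9302056.

\bibitem{Gyo} Y. Gyoda, \emph{Generalizing the Gaster--Loustau theorem via generalized discrete Markov spectra}, arXiv:2611.23868.

\bibitem{HPZ} Y. Huang, R. C. Penner and A. M. Zeitlin, \emph{Super McShane identity}, J. Differential Geom. \textbf{125} (2023); arXiv:1907.09978.

\bibitem{IPZ} I. C. H. Ip, R. C. Penner and A. M. Zeitlin, \emph{$\mathcal N=2$ super-Teichm\"uller theory}, Adv. Math. \textbf{336} (2018), 409--454.

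\bibitem{LT} F. Labourie and S. P. Tan, \emph{The probabilistic nature of McShane's identity: planar tree coding of simple loops}, Geom. Dedicata \textbf{192} (2018); arXiv:1707.07441.

\bibitem{MPT} S. Maloni, F. Palesi and S. P. Tan, \emph{On the character variety of the four-holed sphere}, Groups Geom. Dyn. \textbf{9} (2015); arXiv:1304.5770.

\bibitem{McS} G. McShane, \emph{A remarkable identity for lengths of curves}, Ph.D. thesis, University of Warwick, 1991.

\bibitem{MR} G. McShane and I. Rivin, \emph{A norm on homology of surfaces and counting simple geodesics}, Internat. Math. Res. Notices (1995), no. 2, 61--69.

\bibitem{Mir} M. Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007), 179--222.

\bibitem{Nor} P. Norbury, \emph{Spin structures and measures on the moduli space of curves}, arXiv:2608.25237.

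\bibitem{Pen} R. C. Penner, \emph{Decorated Teichm\"uller theory}, European Mathematical Society, Z\"urich, 2012.

\bibitem{PZ} R. C. Penner and A. M. Zeitlin, \emph{Decorated super-Teichm\"uller space}, J. Differential Geom. \textbf{111} (2019); arXiv:1509.06302.

\bibitem{RS} G.-C. Rota and W. G. Strang, \emph{A note on the joint spectral radius}, Indag. Math. \textbf{22} (1960), 379--381.

\bibitem{SW} D. Stanford and E. Witten, \emph{JT gravity and the ensembles of random matrix theory}, Adv. Theor. Math. Phys. \textbf{24} (2020); arXiv:1907.03363.

\end{thebibliography}

\end{document}
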